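\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Retracts of monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Epstein--Nguyen that every graded retract of a monomial algebra is a monomial algebra, over any field and for any positive grading, together with its analogue for complete local rings. We also show that the corresponding statement for polyhedral algebras is false.
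\end{abstract}

\maketitle

\section{Introduction}

A retract of an algebra $R$ over a field $k$ is the image of an idempotent $k$-algebra endomorphism. Being both a subalgebra and a quotient of $R$, a retract inherits many of its homological properties \cite{Herzog77,OHH00}. Much less is known about its equations. Costa asked whether retracts of polynomial rings are polynomial rings \cite{Costa77}, and Gupta's examples show that in positive characteristic they need not be \cite{Gupta14}.

For graded retracts the answer to Costa's question is positive, and one can ask the same question for other combinatorially defined rings. Bruns and Gubeladze conjectured that graded retracts of polytopal algebras are polytopal \cite{BG02a}. Epstein and Nguyen proved that graded retracts of Stanley--Reisner rings are Stanley--Reisner rings \cite{EN14}. They conjectured that, more generally, monomial quotients of standard graded polynomial rings are closed under graded retracts, and they gave partial evidence for this.

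We prove the conjecture of Epstein and Nguyen in a stronger form. For a proper monomial ideal $I$, we call $k[x_1,\dots,x_n]/I$ a \emph{monomial algebra} and $k[[x_1,\dots,x_n]]/I$ a \emph{complete monomial algebra}. If $R$ is either of these and $W\subset\{1,\dots,n\}$, let $R_W\subset R$ consist of the classes of polynomials, respectively power series, in the variables $x_i$ with $i\in W$. It is an algebra of the same kind, defined by the monomials of $I$ in these variables.

\begin{mainthm}\label{thm:monomial}
Let $k$ be any field. Suppose that either
\begin{enumerate}
\item[(a)] $R$ is a monomial algebra, with variables of arbitrary positive degrees, and $\varphi$ is a graded idempotent $k$-algebra endomorphism of $R$; or
\item[(b)] $R$ is a complete monomial algebra and $\varphi$ is any idempotent $k$-algebra endomorphism of $R$.
\end{enumerate}
Then $\varphi$ restricts to an isomorphism $R_W\to\varphi(R)$ for some set $W$.
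\end{mainthm}

The strategy of looking for variables that map isomorphically onto the retract goes back to the notion of a base of a retraction in \cite{BG02a,EN14}. When $R$ is not reduced, such variables cannot be read off from its irreducible components. Our proof selects them by a single condition on the linear part of $\varphi$, the nonvanishing of a principal minor. It then compares $\varphi$ with a coordinate projection by an exchange argument of the kind used for the Krull--Schmidt theorem.

Stanley--Reisner rings and polytopal algebras are both examples of \emph{polyhedral algebras}, which are attached to complexes of lattice polytopes glued along faces \cite{BG02c}. These are in turn toric face rings in the sense of \cite{BKR08}, and so are defined by monomials and binomials. Bruns and Gubeladze suggested extending their study of homomorphisms to polyhedral algebras \cite[\S1]{BG02b}. Our second result shows that neither of these larger classes is closed under retracts.

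\begin{mainthm}\label{thm:polyhedral}
Over every field there is a polyhedral algebra with a graded retract that is not defined by monomials and binomials in any system of generators of degree one. In particular, this retract is not isomorphic to a toric face ring as a graded algebra.
\end{mainthm}

The complexes in Theorem~\ref{thm:polyhedral} are glued abstractly. The theorem makes no claim about a single polytope, or about complexes embedded in a common lattice.

\subsection*{Outline}

In \S\ref{sec:criterion} we describe the retracts of any algebra that has enough coordinate projections. Theorem~\ref{thm:monomial} and its consequences for ungraded retracts follow in \S\ref{sec:monomial}. We prove Theorem~\ref{thm:polyhedral} in \S\ref{sec:polyhedral}.

\section{A general criterion for retracts}\label{sec:criterion}

We work simultaneously in two categories:
\begin{enumerate}
\item[(G)] finitely generated graded $k$-algebras $A=\bigoplus_{d\ge0}A_d$ with $A_0=k$, not necessarily commutative, with graded homomorphisms;
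\item[(L)] commutative Noetherian complete local $k$-algebras with residue field $k$, with $k$-algebra homomorphisms, which are automatically local.
\end{enumerate}
Let $\fm$ denote $\bigoplus_{d>0}A_d$ in the first case and the maximal ideal in the second. Then $T(A)=\fm/\fm^2$ defines a functor to finite dimensional vector spaces. We use two standard facts.
\begin{enumerate}
\item[(I)] If $T(f)$ is surjective, then $f$ is surjective.
\item[(II)] A surjective endomorphism is bijective.
\end{enumerate}
The first follows by induction on the degree in (G), and by successive approximation in (L). The second holds in (G) because each $A_d$ is finite dimensional, and in (L) because $A$ is Noetherian.

If $\varphi$ is an idempotent endomorphism of $A$, then $\varphi(A)$ is a quotient of $A$ and belongs to the same category. The composite $\varphi(A)\to A\to\varphi(A)$ is the identity, so $T(\varphi(A))$ is identified with the image of $T(\varphi)$.

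\begin{definition}\label{def:coordinates}
Let $x_1,\dots,x_n\in\fm$ be elements, homogeneous in case (G), whose classes form a basis of $T(A)$. We call them a \emph{coordinate system} if for every $W\subset\{1,\dots,n\}$ there is an endomorphism $e_W$ of $A$ with
\[
e_W(x_i)=\begin{cases}x_i& i\in W,\\ 0& i\notin W.\end{cases}
\]
An endomorphism is determined by its values on the $x_i$, so $e_W$ is idempotent. We write $A_W=e_W(A)$.
\end{definition}

The following lemma reduces the comparison of two retracts to linear algebra.

\begin{lemma}\label{lem:exchange}
Let $e$ and $\varphi$ be idempotent endomorphisms of $A$ such that $T(e)$, $T(\varphi)$, and $T(e\varphi e)$ have the same rank.
\begin{enumerate}
\item[(a)] The maps $\varphi\colon e(A)\to\varphi(A)$ and $e\colon\varphi(A)\to e(A)$ are isomorphisms.
\item[(b)] If $J$ is an ideal with $e(J)\subset J$ and $\varphi(J)\subset J$, then $\varphi(J\cap e(A))=J\cap\varphi(A)$.
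\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the common rank, and let $\alpha$ be the composite
\[
e(A)\xrightarrow{\ \varphi\ }\varphi(A)\xrightarrow{\ e\ }e(A).
\]
Applying $T$ gives two linear maps between spaces of dimension $r$ whose composite has rank $r$. Both are therefore bijective. By (I), both algebra maps are surjective, and by (II) the endomorphism $\alpha$ is bijective. Hence the first map is injective, so it is an isomorphism, and then so is the second. This proves (a).

For (b), set $J'=J\cap e(A)$. The hypothesis gives $\alpha(J')\subset J'$, and we claim that equality holds. In case (G) this follows by comparing dimensions in each degree. In case (L) the chain $J'\subset\alpha^{-1}(J')\subset\alpha^{-2}(J')\subset\cdots$ stabilizes, and applying a power of the automorphism $\alpha$ gives the claim. Now write an element of $J\cap\varphi(A)$ as $\varphi(a)$ with $a\in e(A)$. Then $\alpha(a)=e(\varphi(a))$ lies in $J'$, so $a\in J'$. The reverse inclusion is immediate.
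\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose $A$ has a coordinate system $x_1,\dots,x_n$, and let $\varphi$ be an idempotent endomorphism of $A$. Let $M$ be the matrix of $T(\varphi)$ in this basis and let $r$ be its rank. Then there is a set $W$ of size $r$ with $\det M_{W,W}\ne0$. For every such set, $\varphi$ restricts to an isomorphism $A_W\to\varphi(A)$.
\end{proposition}

\begin{proof}
Since $M$ is idempotent, it is similar to a diagonal matrix with $r$ ones and $n-r$ zeros. Thus
\[
(1+t)^r=\det(1+tM)=\sum_{W\subset\{1,\dots,n\}}t^{|W|}\det M_{W,W},
\]
where the empty minor is $1$. Comparing coefficients of $t^r$ shows that the principal minors of size $r$ sum to $1$. Hence one of them is nonzero, in every characteristic.

For such a set $W$, the matrix of $T(e_W\varphi e_W)$ is the invertible block $M_{W,W}$ extended by zeros. So $T(e_W)$, $T(\varphi)$, and $T(e_W\varphi e_W)$ all have rank $r$, and Lemma~\ref{lem:exchange}(a) applies.
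\end{proof}

\begin{remark}
In case (G), a minimal system of homogeneous generators is a coordinate system whenever $A$ has a $\ZZ^n$-grading in which $x_i$ has degree equal to the $i$-th unit vector. Indeed, the projection onto the components whose degree is supported in $W$ is then an algebra map. Proposition~\ref{prop:criterion} therefore also describes the graded retracts of monomial quotients of free algebras, exterior algebras, and skew polynomial rings.
\end{remark}

\section{Monomial Algebras}\label{sec:monomial}

The first theorem is now an application of the criterion.

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
After discarding the variables that lie in $I$, we may assume that $I\subset(x_1,\dots,x_n)^2$. The variables then give a basis of $T(R)$. Setting the variables outside $W$ equal to zero sends each monomial to itself or to zero, so it preserves $I$. Thus the variables form a coordinate system, and $e_W(R)$ is the algebra $R_W$ of the introduction. Parts (a) and (b) are Proposition~\ref{prop:criterion} in the categories (G) and (L), respectively.
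\end{proof}

\begin{remark}
If $R$ is the Stanley--Reisner ring of a simplicial complex, then $R_W$ is that of the induced subcomplex on $W$, so Theorem~\ref{thm:monomial} contains the theorem of \cite{EN14}. In general, a monomial algebra in $n$ variables has at most $2^n$ graded retracts up to isomorphism. By Lemma~\ref{lem:exchange}(b), a single set $W$ also works for all monomial ideals $J\subset R$ with $\varphi(J)\subset J$: each $J\cap\varphi(R)$ is a monomial ideal in the generators $\varphi(x_i)$, $i\in W$.
\end{remark}

The grading in Theorem~\ref{thm:monomial}(a) cannot simply be dropped, since the case $I=0$ would then answer Costa's question positively. However, part (b) determines the local structure of ungraded retracts.

\begin{corollary}\label{cor:ungraded}
Let $B$ be any $k$-algebra retract of a monomial algebra $R$.
\begin{enumerate}
\item[(a)] For every maximal ideal $\fn\subset B$ with residue field $k$, the completion $\widehat B_\fn$ is a complete monomial algebra.
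\item[(b)] If $B$ admits a standard grading, not necessarily compatible with the retraction, then $B$ is isomorphic to a monomial algebra as a graded algebra.
\item[(c)] If $R$ is Artinian, then $B$ is isomorphic to a monomial algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $B=\varphi(R)$ and let $\fp=\varphi^{-1}(\fn)$. Then $\fp=(x_1-a_1,\dots,x_n-a_n)$ for some $a_i\in k$, and $\fp\cap B=\fn$. The inclusion and $\varphi$ induce maps $\widehat B_\fn\to\widehat R_\fp\to\widehat B_\fn$ whose composite is the identity. The variables with $a_i\neq0$ are units at $\fp$. So after completion $I$ is generated by monomials in the coordinates $x_i-a_i$, and $\widehat R_\fp$ is a complete monomial algebra. Theorem~\ref{thm:monomial}(b) now gives (a).

For (b), let $\fn$ be the homogeneous maximal ideal. Then $B$ is the associated graded ring of $\widehat B_\fn$, and the associated graded ring of a complete monomial algebra is the corresponding monomial algebra. Finally, an Artinian monomial algebra is already complete, so (c) is a case of Theorem~\ref{thm:monomial}(b).
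\end{proof}

\section{Polyhedral Algebras}\label{sec:polyhedral}

The polytopal algebra of a lattice polytope $P$ is the semigroup ring generated by the points $(p,1)$, where $p$ is a lattice point of $P$. Consider a finite complex of lattice polytopes glued along faces by lattice isomorphisms. Its polyhedral algebra has as a basis the monomials of the individual polytopal algebras, identified along common faces. Two monomials multiply as usual if they belong to a common polytope, and to zero otherwise \cite{BG02c}.

Our examples are complexes of prisms arranged along a graph. Let $\Gamma$ be a finite connected simple graph with at least one edge and no triangles. A \emph{local system} $\cV$ of rank $r\geq1$ on $\Gamma$ consists of an $r$-dimensional vector space $V_v$ for each vertex, and isomorphisms $g_{uv}=g_{vu}^{-1}\colon V_u\to V_v$ for each edge $uv$. Composing these along closed walks based at $v$ gives the \emph{monodromy group}, a subgroup of $\GL(V_v)$.

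\begin{definition}\label{def:AV}
Let $A(\cV)$ be the quotient of the standard graded algebra $\Sym(\bigoplus_vV_v)$ by the relations
\begin{align*}
ab&=0 &&\text{for $a\in V_u$, $b\in V_v$, with $u,v$ distinct and not adjacent},\\
a\,g_{uv}(b)&=b\,g_{uv}(a) &&\text{for $a,b\in V_u$, with $uv$ an edge}.
\end{align*}
\end{definition}

We write $\Delta_d$ for the unimodular simplex of dimension $d$.

\begin{lemma}\label{lem:prisms}
Let $\cV$ be a local system of rank $r$ on $\Gamma$.
\begin{enumerate}
\item[(a)] If $\cV'$ is a direct summand of $\cV$, then $A(\cV')$ is a graded retract of $A(\cV)$.
\item[(b)] If $V_v=k^r$ for all $v$ and all $g_{uv}$ are permutation matrices, then $A(\cV)$ is a polyhedral algebra.
\end{enumerate}
\end{lemma}

\begin{proof}
A family of linear maps commuting with the $g_{uv}$ preserves both types of relations. So $\cV\mapsto A(\cV)$ is a functor, which gives (a).

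For (b), take a simplex $\Delta_{r-1}$ for each vertex and a prism $\Delta_1\times\Delta_{r-1}$ for each edge $uv$. Glue one end of this prism to the simplex of $u$ by the identity, and the other end to the simplex of $v$ by the permutation $g_{uv}$.

The relations of $A(\cV)$ are homogeneous in each $V_v$ separately. Since $\Gamma$ has no triangles, a product of variables vanishes unless the vertices involved lie on a single edge. The components whose multidegree is supported on an edge $uv$ form the quotient of $\Sym(V_u\oplus V_v)$ by the $2\times2$ minors of a generic $2\times r$ matrix. This is the Segre ring, which is the polytopal algebra of $\Delta_1\times\Delta_{r-1}$. The components supported on a vertex $v$ form $\Sym(V_v)$, the polytopal algebra of its simplex. Hence $A(\cV)$ has the basis and the multiplication of the polyhedral algebra of this complex.
\end{proof}

Call a standard graded algebra $A$ \emph{binomial} if there are elements $y_1,\dots,y_N$ spanning $A_1$ such that the kernel of $k[Y_1,\dots,Y_N]\to A$ is generated by polynomials with at most two terms. For $A(\cV)$ this is a condition on the monodromy.

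\begin{proposition}\label{prop:monodromy}
Suppose $k$ is algebraically closed. Then $A(\cV)$ is binomial if and only if the monodromy group permutes the $r$ lines spanned by the vectors of some basis of $V_v$.
\end{proposition}

\begin{proof}
Given such a basis, transport it to all vertices along a spanning tree. Each $g_{uv}$ then sends basis vectors to multiples of basis vectors. In these bases the relations of Definition~\ref{def:AV} are spanned by monomials and binomials.

Conversely, suppose $A(\cV)$ is binomial with respect to $y_1,\dots,y_N$. Write $y_i=\sum_vy_{i,v}$ with $y_{i,v}\in V_v$, and let $F_v$ be the set of lines spanned by the nonzero $y_{i,v}$. These lines span $V_v$. It suffices to show, for each edge $uv$, that $F_u$ has exactly $r$ elements and $g_{uv}(F_u)=F_v$.

Let $X\subset\bigoplus_vV_v^*$ be the zero set of the relations. It is the union over all edges of the cones
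\[
X_{uv}=\{(\xi,\eta)\in V_u^*\oplus V_v^*:\ \xi\text{ and }\eta\circ g_{uv}\text{ are linearly dependent}\}.
\]
Use $g_{uv}$ to identify $V_u\oplus V_v$ with $k^2\otimes V_u$. Then $X_{uv}$ is the variety of $2\times r$ matrices of rank at most one, which is irreducible of dimension $r+1$ and spans $V_u^*\oplus V_v^*$. In particular, the $X_{uv}$ are the irreducible components of $X$.

First we show that $X_{uv}$ is the closure of an orbit of a diagonal torus, a general property of binomial ideals (cf.~\cite{ES96}). Embed $X$ in $k^N$ by the $y_i$. Let $S$ be the set of indices $i$ for which $y_i$ is not identically zero on $X_{uv}$, and let $U\subset k^N$ be the set of points with support exactly $S$. Then $X_{uv}\cap U$ is dense and open in $X_{uv}$; choose a point $z$ in it.

Each defining equation has at most two terms and vanishes at $z$. So either all its terms vanish identically on $U$, or it has two terms $cY^a$ and $c'Y^b$ involving only variables in $S$. In the second case it vanishes at $tz$, for $t\in(k^*)^S$, exactly when $t^a=t^b$. Hence $X\cap U=Hz$ for a closed subgroup $H\subset(k^*)^S$. The irreducible set $X_{uv}\cap U$ lies in $H^\circ z$, where the torus $H^\circ$ is the identity component of $H$. Since $X_{uv}$ is a component of $X$, it equals the closure of $H^\circ z$.

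Next we identify this torus. It acts linearly on the span of $X_{uv}$; let $H'$ be its image in $\GL(V_u^*\oplus V_v^*)$. As $H'$ has a dense orbit in $X_{uv}$, its dimension is at least $r+1$. An invertible linear map preserving the $2\times r$ matrices of rank one has the form $Z\mapsto PZQ$ with $P,Q$ invertible, possibly composed with transposition if $r=2$ \cite{MM59}. The connected group $H'$ therefore lies in $(\GL_2\times\GL_r)/\mathbb G_m$. This group has rank $r+1$, so $H'$ is a maximal torus in it. Consequently there are bases $s_1,s_2$ of $k^2$ and $a_1,\dots,a_r$ of $V_u$ such that the weight spaces of $H'$ in $k^2\otimes V_u$ are the lines spanned by the $s_j\otimes a_l$.

Finally, $H^\circ$ acts diagonally on $k^N$, so each restriction $y_{i,u}+y_{i,v}$ is zero or a weight vector. Thus every $y_{i,u}$ is a multiple of some $a_l$, and every $y_{i,v}$ is a multiple of some $g_{uv}(a_l)$. Since $F_u$ spans $V_u$ and $F_v$ spans $V_v$, we conclude that $F_u=\{ka_1,\dots,ka_r\}$ and $F_v=g_{uv}(F_u)$.
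\end{proof}

It remains to choose a permutation representation with a summand that violates this condition.

\begin{proof}[Proof of Theorem~\ref{thm:polyhedral}]
Choose $m\in\{5,6\}$ that is invertible in $k$, and generators $\sigma,\tau$ of the symmetric group $\mathfrak S_m$. Let $\Gamma$ be the complete bipartite graph with parts $\{u,u'\}$ and $\{v_0,v_1,v_2\}$. Define $\cV$ by placing $k^m$ at each vertex, with $g_{v_1u'}=\sigma$, $g_{v_2u'}=\tau$, and the identity on the other four edges. Its monodromy group at $u$ is $\mathfrak S_m$. By Lemma~\ref{lem:prisms}(b), $A(\cV)$ is the polyhedral algebra of a complex of six prisms.

Since $m$ is invertible, $\cV$ is the direct sum of the local system of constant vectors and the local system $\cV'$ of vectors with coordinate sum zero. By Lemma~\ref{lem:prisms}(a), $A(\cV')$ is a graded retract of $A(\cV)$.

Suppose $A(\cV')$ were binomial. It would remain so over the algebraic closure $\bar k$. By Proposition~\ref{prop:monodromy}, $\mathfrak S_m$ would permute the $m-1$ lines of some basis of $V'_u\otimes\bar k$. The alternating group $\mathfrak A_m$ is simple of order greater than $(m-1)!$, so it would preserve each of these lines, and hence act by diagonal matrices. But $\mathfrak A_m$ is nonabelian, and it acts faithfully on $V'_u$ because it acts faithfully on $k^m$ and trivially on the constant vectors. This contradiction shows that $A(\cV')$ is not binomial.

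Lastly, consider a toric face ring with a grading for which its monomials are homogeneous. If it is generated in degree one, then it is generated by its monomials of degree one, and it is binomial with respect to them by \cite[Prop.~2.3]{BKR08}. So it is not isomorphic to $A(\cV')$ as a graded algebra.
\end{proof}

\end{document}
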